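\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{cord}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Generation of the mapping class group is undecidable]{Generation of the Mapping Class Group by Two Elements or by Three Involutions Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K20, 20F10, 20F05, 20H05}

\begin{abstract}
We prove that, for each $g\geq1113$, no algorithm decides whether two given elements, or three given involutions, generate the mapping class group of a closed surface of genus $g$, orientable or not. For arbitrary finite subsets, generation is undecidable in $\Mod(N_g)$ for $g\geq5$, in $\Mod(\Sigma_g)$ for $g\geq2$, and in $\SL(n,\Z)$ for $n\geq4$. We also prove that it is undecidable whether a Zariski dense subgroup of $\SL(n,\Z)$, $n\geq4$, is thin.
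\end{abstract}

\maketitle

\section{Introduction}

Let $N_g$ and $\Sigma_g$ be the closed connected nonorientable and orientable surfaces of genus $g$. Their mapping class groups $\Mod(N_g)$ and $\Mod(\Sigma_g)$ have very small generating sets. Wajnryb~\cite{wa} found two elements that generate $\Mod(\Sigma_g)$, and Korkmaz~\cite{kz} found two torsion elements. Szepietowski~\cite{sz} generated $\Mod(N_g)$ by three elements. Altun\"oz, Pamuk and Y{\i}ld{\i}z~\cite{apy} showed that $\Mod(N_g)$ is generated by a rotation $T$ of order $g$ and one further element if $g\geq19$, and by three involutions, two of which have product $T$, if $g\geq26$. Aybak and \"Ozden~\cite{ao} lowered the first bound to $13$. Nielsen classes of generating pairs have recently been studied in~\cite{hm,ya}.

The generation theorems above are proved by exhibiting a candidate and recovering known generators from it. One would like to replace this by a criterion that tells which elements generate the group together with $T$. Our first result (see Theorem~\ref{tpair}) is that no effective criterion exists. The surface is fixed, and the input of an algorithm consists of words in a fixed finite generating set. The rotation $T$ and the involutions $\rho$ and $\rho T$ are described in Section~\ref{S4}.

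\begin{thma}
Let $S$ be $N_g$ or $\Sigma_g$ with $g\geq1113$. No algorithm decides, given $F\in\Mod(S)$, whether $T$ and $F$ generate $\Mod(S)$. No algorithm decides, given an involution $\iota\in\Mod(S)$, whether the three involutions $\rho$, $\rho T$ and $\iota$ generate $\Mod(S)$.
\end{thma}

We have not tried to optimize the bound on $g$. If more generators are allowed, it almost disappears (see Theorem~\ref{tall}).

\begin{thmb}
Let $S$ be $N_g$ with $g\geq5$ or $\Sigma_g$ with $g\geq2$. No algorithm decides whether a given finite subset generates $\Mod(S)$.
\end{thmb}

In both theorems it is equally undecidable whether the given elements generate a subgroup of finite index. The groups $\Mod(N_g)$ for $g\leq3$ and $\Mod(\Sigma_g)$ for $g\leq1$ are virtually free, so generation is decidable in them. The only closed surface that we leave open is $N_4$.

The construction also applies to integer matrices. A subgroup of $\SL(n,\Z)$ is \emph{thin} if it is Zariski dense in $\SL_n$ and has infinite index. Zariski density can be tested by an algorithm, whereas telling thin groups from arithmetic ones is a basic difficulty of that subject, for which no general procedure has been known; see~\cite{dfh,kllr,sa}. We show that there is none (see Theorem~\ref{tsl}).

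\begin{thmc}
Let $n\geq4$. No algorithm decides whether a given finite subset generates $\SL(n,\Z)$. No algorithm decides whether a given finite subset, known to generate a Zariski dense subgroup, generates a thin subgroup.
\end{thmc}

Theorem A limits both of the usual methods for testing a candidate, namely passing to finite quotients and searching for words.

\begin{cord}
Let $S$ be as in Theorem A.
\begin{enumerate}
\item There is an $F$ such that $\langle T,F\rangle$ has infinite index in $\Mod(S)$ and maps onto every finite quotient of $\Mod(S)$.
\item For those $F$ with $\langle T,F\rangle=\Mod(S)$, no computable function of the length of $F$ bounds the length of the words in $T$ and $F$ that are needed to express the fixed generators.
\end{enumerate}
\end{cord}

The closest earlier results concern a product of two free groups. Mihailova~\cite{mi} showed that membership in its finitely generated subgroups is undecidable, and Miller~\cite{ml} showed the same for generation. The first statement passes to every group containing such a product, in particular to ours; see~\cite{br,fa} for this and other decision problems about subgroups of mapping class groups. The second statement does not pass to overgroups. Baumslag, Miller and Short~\cite{bms} constructed hyperbolic groups in which generation is undecidable. To our knowledge it was not known to be undecidable in any mapping class group or in any $\SL(n,\Z)$.

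Our method is to conjugate the known generators by distinct powers of an element $z$, and to add elements from which $z$ can be recovered exactly when a given word lies in Mihailova's subgroup. When it does not, a ping-pong argument shows that the resulting subgroup has infinite index. Several ingredients are borrowed. Lemma~\ref{lhyp} is the argument of Abbott and Dahmani~\cite{ad}, and Lemma~\ref{lblocks} is that of Clay, Leininger and Mangahas~\cite{clm} and Koberda~\cite{ko}. Packing many elements into one and unpacking them by commutators goes back to Neumann and Neumann~\cite{nn}; spreading commuting factors around the orbit of $T$ is the device of~\cite{apy}. Section~\ref{S5} uses the projective ping-pong of Tits~\cite{ti}, in the spirit of~\cite{sv}.

\section{Preliminaries}\label{S2}

Mapping classes of $\Sigma_g$ preserve orientation. We compose from right to left and write $[x,y]=xyx^{-1}y^{-1}$. The Dehn twist about a two-sided curve $c$, for a chosen orientation of its neighbourhood, is $t_c$. Twists about disjoint curves commute. If $a$ and $b$ meet once and the orientations are compatible, then $t_at_bt_a=t_bt_at_b$. In particular, if $t_a$ and $t_b$ commute in some quotient, then they are equal there.

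Let $S$ be one of the surfaces of Theorem B. Let $\wt S$ be its orientation double cover if $S=N_g$, and let $\wt S=S$ otherwise. Taking orientation preserving lifts gives a homomorphism $\Mod(S)\to\Mod(\wt S)$. Let $A$ be either $S$ itself or the subsurface defined in Section~\ref{S4}, which has one boundary component and is orientable of genus $3$ or nonorientable of genus $7$, according to the type of $S$. Its preimage $\wt A\subset\wt S$ is connected. The stabilizer $\Gamma(A)\leq\Mod(S)$ of $A$ maps to $\Mod(\wt A)$, where boundary components are treated as punctures that may be permuted. Thus $\Gamma(A)$ acts on the curve graph $\CC(\wt A)$. Some classes supported in $A$ act on $\wt A$ as pseudo-Anosov classes~\cite{pe}.

We use the following facts about a pseudo-Anosov class $f\in\Mod(\wt A)$ and a vertex $o$ of $\CC(\wt A)$.
\begin{itemize}
\item[(C1)] The graph $\CC(\wt A)$ is Gromov hyperbolic, and $n\mapsto f^no$ is a quasi-geodesic~\cite{mm1}.
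\item[(C2)] For every $D$ there is an $n\geq1$ such that only finitely many elements of $\Mod(\wt A)$ move both $o$ and $f^no$ by at most $D$~\cite{bf}.
\item[(C3)] The stabilizer $E(f)$ of the pair of endpoints of this quasi-geodesic contains $\langle f\rangle$ with finite index, and so preserves the pair of invariant projective laminations of $f$. An element outside $E(f)$ carries the pair of endpoints to a disjoint pair~\cite{bf}.
\end{itemize}

Borisov~\cite{bo} found a group with $12$ defining relations and unsolvable word problem. By~\cite{hnn} it embeds in a group
\[
Q=\langle x_1,x_2\mid R_1,\dots,R_{12}\rangle,
\]
whose word problem is then unsolvable as well. Let $\F$ be the free group on $x_1,x_2$, and let $P=\F\times\F$. Mihailova's subgroup~\cite{mi}
\[
M=\{(x,y)\in P : x=y \text{ in } Q\}
\]
is generated by the $14$ elements $(x_1,x_1)$, $(x_2,x_2)$ and $(1,R_j)$. Clearly $(1,w)\in M$ if and only if $w=1$ in $Q$.

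Given an element $z$ and a subset $\cS$ of a group, an \emph{alternating word} is a product
\[
z^{n_1}q_1z^{n_2}\cdots q_{k-1}z^{n_k},\qquad k\geq1,\quad n_i\neq0,\quad q_i\in\cS .
\]
We close this section with the construction on which all three theorems rest.

\begin{lemma}\label{lkey}
Let $\Gamma$ be a group containing $P$, let $E_0,\dots,E_d$ be subgroups of $\Gamma$, and let $z\in\Gamma$. Put $\cS=(P\cup E_0\cup\dots\cup E_d)\setminus\{1\}$. For $w\in\F$, put $p=(1,w)$ and
\[
L_w=\langle M,\ pzp^{-1}\rangle,\qquad
H_w=\langle z^{-1}L_wz,\ E_0,\ zE_1z^{-1},\ \dots,\ z^dE_dz^{-d}\rangle .
\]
\begin{enumerate}
\item If $w=1$ in $Q$, then $z\in z^{-1}L_wz$. Hence $H_w$ contains every $E_j$.
\item If $w\neq1$ in $Q$, then every element of $H_w\setminus E_0$ has the form $eZe'$, where $e,e'\in E_0$ and $Z$ is an alternating word.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w=1$ in $Q$, then $p\in M$ and so $z\in L_w$. This proves (1).

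Suppose that $p\notin M$. A nontrivial element of $L_w$ either lies in $M\setminus\{1\}\subset\cS$, or can be written as
\[
(m_0p)\,z^{n_1}\,(p^{-1}m_1p)\,z^{n_2}\cdots z^{n_k}\,(p^{-1}m_k)
\]
with $k\geq1$, $n_i\neq0$, $m_i\in M$, and $m_i\neq1$ for $0<i<k$. Every bracket is a nontrivial element of $P$; for the first and the last this holds because $p\notin M$. In both cases the element is a product in which letters of $\cS$ alternate with nonzero powers of $z$, and which begins and ends with a letter of $\cS$.

Put $E_{-1}=L_w$. An element of $H_w\setminus E_0$ is a product of factors $z^{j_i}e_iz^{-j_i}$ with $e_i\in E_{j_i}\setminus\{1\}$ and $j_i\neq j_{i+1}$. It therefore equals
\[
z^{j_1}e_1z^{j_2-j_1}e_2\cdots z^{j_l-j_{l-1}}e_lz^{-j_l}.
\]
Expand each $e_i$ with $j_i=-1$ as above. Take $e=e_1$ if $j_1=0$ and $e=1$ otherwise, and choose $e'$ in the same way at the other end. What remains is an alternating word.
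\end{proof}

The group $L_w$ has $15$ generators. Only one of them depends on $w$, and it can be computed from $w$. All other choices in the proofs below are made once, independently of $w$.

\section{Generating sets for $\Mod(S)$}\label{S3}

We first choose $z$ so that alternating words act nontrivially on the curve graph.

\begin{lemma}\label{lhyp}
Let $f\in\Gamma(A)$ act on $\wt A$ as a pseudo-Anosov class, and let $o$ be a vertex of $\CC(\wt A)$. Let $\cS\subset\Gamma(A)$ be a subset such that $\cS o$ is bounded and no element of $\cS$ maps into $E(f)$. For every $K>0$ there is an $m\geq1$ such that, for $z=f^m$, every alternating word moves $o$ by at least $K$.
\end{lemma}

\begin{proof}
We work with the images in $\Mod(\wt A)$. Let $D=\sup_{q\in\cS}d(o,qo)$. We claim that the Gromov products satisfy
\begin{equation}\label{egromov}
(f^ao\mid qf^bo)_o\leq C\qquad(a,b\in\Z,\ q\in\cS)
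\end{equation}
for some $C$. For each single $q$ there is such a bound, by (C3). It is therefore enough to find a bound that holds for all but finitely many $q$.

There is a constant $D'\geq D$ with the following property. For every $n\geq1$ there is a $C_n$ such that $(f^ao\mid qf^bo)_o\geq C_n$ implies
\begin{equation}\label{eclose}
d(f^{\varepsilon n}o,\ qf^{\varepsilon'n}o)\leq D',
\end{equation}
where $\varepsilon$ and $\varepsilon'$ are the signs of $a$ and $b$. Indeed, the geodesics $[o,f^ao]$ and $[qo,qf^bo]$ start within $D$ of each other, and they stay uniformly close for a length that tends to infinity with $C_n$. By (C1) and the stability of quasi-geodesics, they pass uniformly close to $f^{\varepsilon n}o$ and to $qf^{\varepsilon'n}o$, respectively. These two points are at the same distance from the respective starting points, and \eqref{eclose} follows.

Choose $n$ by applying (C2) to $2D'$. If $q$ and $q'$ satisfy \eqref{eclose} with the same signs, then $q^{-1}q'$ moves both $o$ and $f^{\varepsilon'n}o$ by at most $2D'$. So only finitely many $q$ satisfy \eqref{eclose}, which proves \eqref{egromov}.

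Given an alternating word, put $y_0=o$ and $y_i=z^{n_1}q_1\cdots q_{i-1}z^{n_i}o$. By \eqref{egromov},
\[
(y_{i-1}\mid y_{i+1})_{y_i}\leq C+D .
\]
Let $\delta$ be the constant in the four point inequality. By (C1), if $m$ is large, then $d(y_{i-1},y_i)\geq2(C+D+\delta)+K$ for all $i$ and all alternating words. The four point inequality now gives $(y_0\mid y_{i+1})_{y_i}\leq C+D+\delta$ by induction on $i$. Hence $d(y_0,y_{i+1})\geq d(y_0,y_i)+K$.
\end{proof}

Call a subgroup of $\Gamma(A)$ \emph{admissible} if it has bounded orbits in $\CC(\wt A)$ and each of its nontrivial elements has infinite order in $\Mod(\wt A)$. By (C1) and (C3), no nontrivial element of an admissible subgroup maps into any $E(f)$. The following subgroups preserve a multicurve of $\wt A$, and they are admissible.
\begin{itemize}
\item The cyclic group generated by the twist about a nonseparating curve of $A$, or by a crosscap transposition when $A=N_g$. Indeed, the square of the generator lifts to a nontrivial multitwist.
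\item The group $\langle t_a,t_b\rangle$, where $a,b\subset A$ meet once. A neighbourhood of $a\cup b$ is a one-holed torus, which lifts homeomorphically to $\wt A$. A nontrivial element either has infinite order on the homology of such a lift, or has a power that is a nonzero power of the twist about the boundary of the torus.
\item The group $\langle t_a^2,t_b^2\rangle\times\langle t_{a'}^2,t_{b'}^2\rangle$, where $a,b$ and $a',b'$ are such pairs in two disjoint one-holed tori of $A$. Each factor acts on the homology of a lift of its torus as Sanov's subgroup of $\SL(2,\Z)$, which is free of rank two.
\end{itemize}
All our surfaces $A$ contain two disjoint one-holed tori. In this section and the next, we identify $P$ with the last group.

\begin{theorem}\label{tall}
Let $S$ be $N_g$ with $g\geq5$ or $\Sigma_g$ with $g\geq2$. From a word $w\in\F$ one can compute a finite subset of $\Mod(S)$ which generates $\Mod(S)$ if $w=1$ in $Q$, and generates a subgroup of infinite index otherwise.
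\end{theorem}

\begin{proof}
Take $A=S$. The group $\Mod(S)$ is generated by finitely many twists about nonseparating curves, together with one crosscap transposition if $S=N_g$ (see~\cite{fm,sz}). Let $E_1,\dots,E_d$ be the corresponding cyclic groups, and let $E_0=1$. Let $o$ be a lift of a two-sided nonseparating curve $c$, and let $f$ be pseudo-Anosov. The set $\cS$ of Lemma~\ref{lkey} satisfies the hypotheses of Lemma~\ref{lhyp}, because $P$ and the $E_j$ are admissible. Choose $z$ accordingly, with $K=1$, and take the $15+d$ generators of $H_w$.

If $w=1$ in $Q$, then $H_w=\Mod(S)$ by Lemma~\ref{lkey}(1). Otherwise every nontrivial element of $H_w$ is an alternating word and moves $o$. Thus $H_w$ meets the infinite group $\langle t_c\rangle$ trivially, and it has infinite index.
\end{proof}

Since the word problem of $Q$ is unsolvable, Theorem B follows.

\section{Two elements and three involutions}\label{S4}

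Remove from the round sphere $g$ small congruent disks, equally spaced along the equator. Replace them by crosscaps to get $N_g$, or by one-holed tori to get $\Sigma_g$. Call these pieces $C_i$, $i\in\Z/g$. The rotation $T$ about the polar axis takes $C_i$ to $C_{i+1}$. For $N_g$, let $\rho$ be the reflection in the plane that contains the polar axis and the centre of $C_0$; this is the model of~\cite{apy}. For $\Sigma_g$, let $\rho$ be the half-turn about the axis through the centre of $C_0$, acting on $C_0$ as the elliptic involution. In both cases $\rho(C_i)=C_{-i}$ and $\rho T\rho=T^{-1}$, so $\rho$ and $\rho T$ are involutions.

Put $r=7$ for $N_g$ and $r=3$ for $\Sigma_g$, and assume that $g\geq1113=159\cdot7$. Let $A$ be the $\rho$-invariant subsurface bounded by a thin oval around the $r$ consecutive pieces centred at $C_0$. Put $A_i=T^iA$. If the distance between $i$ and $j$ in $\Z/g$ is at least $r$, then $A_i$ and $A_j$ are disjoint. If it is positive and less than $r$, their boundaries cross twice, and each of the four complementary regions contains a piece. The boundaries then intersect essentially, and we say that $A_i$ and $A_j$ \emph{overlap}.

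Let $\cT$ be the subgroup of $\Mod(S)$ generated by all Dehn twists, and let $\cT_A$ be generated by the twists about curves in $A$. We have $\cT=\Mod(\Sigma_g)$ in the orientable case. In $\Mod(N_g)$ the subgroup $\cT$ has index two and contains no crosscap transposition~\cite{li}. We need two consequences of the standard generating sets, those of Lickorish and Humphries~\cite[Chapter 4]{fm} in the orientable case and that of Omori~\cite{om} in the nonorientable case.
\begin{itemize}
\item[(T1)] The groups $T^i\cT_AT^{-i}$ generate $\cT$.
\item[(T2)] There is a chain of two-sided curves $a_1,\dots,a_6$ in $A$ such that $\cT_A$ is generated by the $t_{a_i}$ and at most two further twists. Each further curve meets some $a_i$ exactly once and is disjoint from $a_6$.
\end{itemize}
In the nonorientable case, $a_i$ passes through the $i$th and $(i+1)$st crosscaps of $A$. One further curve passes through the first four crosscaps, and the other is the image of $a_2$ under a crosscap slide involving the first two.

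\begin{lemma}\label{lnormal}
A quotient of $\cT_A$ in which $[t_{a_1},t_{a_2}]$ is central is trivial.
\end{lemma}

\begin{proof}
The braid relation gives $[t_{a_1},t_{a_2}]=t_{a_2}^{-1}t_{a_1}$. So $t_{a_1}$ and $t_{a_2}$ commute in the quotient, and hence are equal there. Then $t_{a_3}$, which commutes with $t_{a_1}$, commutes with $t_{a_2}$ and equals it. Continuing in this way, we see from (T2) that the quotient is cyclic, generated by $t_{a_1}$. A neighbourhood of the chain is an orientable surface of genus three, whose mapping class group is perfect~\cite[Chapter 5]{fm}. Hence $t_{a_1}$ is trivial in the quotient.
\end{proof}

The next lemma will detect subgroups of infinite index. Fix a vertex $o$ of $\CC(\wt A)$.

\begin{lemma}\label{lblocks}
There is a constant $K$ with the following property. Let $H$ be a group of mapping classes supported in $A$, each nontrivial element of which moves $o$ by at least $K$. Then the subgroup $\cN$ generated by the groups $H_i=T^iHT^{-i}$ has infinite index in $\Mod(S)$.
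\end{lemma}

\begin{proof}
We identify a curve of $S$ with its preimage in $\wt S$. For multicurves $x,y$ that cut $\wt A_i$, let $d_i(x,y)$ be the diameter of the union of their subsurface projections to $\CC(\wt A_i)$~\cite{mm2}. We use Behrstock's inequality~\cite[Theorem 4.3]{be}: there is a $B_0$ such that, if $A_i$ and $A_j$ overlap and $d_j(\partial A_i,x)\geq B_0$, then $x$ cuts $\wt A_i$ and $d_i(\partial A_j,x)\leq B_0$.

Fix a two-sided nonseparating curve $\gamma$ that crosses every $\partial A_i$ essentially; the image of any such curve under a high power of a pseudo-Anosov class will do. Put
\[
B=B_0+\max\{d_i(\gamma,\partial A_j): A_i \text{ and } A_j \text{ overlap}\}.
\]
The finitely many curves $T^{-i}\gamma$ project to a bounded subset of $\CC(\wt A)$. So we can choose $K$ such that the hypothesis on $H$ implies
\[
d_i(\gamma,h\gamma)\geq3B\qquad\text{for all $i$ and all } h\in H_i\setminus\{1\}.
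\]

Consider products $h=h_1\cdots h_l$ with $h_s\in H_{i_s}\setminus\{1\}$. Call such a product \emph{reduced} if between any two factors with the same index $i$ there is a factor whose subsurface overlaps $A_i$. A shortest product representing a given element of $\cN$ is reduced. Call an index $i$ \emph{initial} if some factor has index $i$ and the subsurfaces of all earlier factors are disjoint from $A_i$. We claim that, for a reduced product, $h\gamma$ cuts every $\wt A_i$ and
\[
d_i(\gamma,h\gamma)\geq2B\ \text{ if $i$ is initial},\qquad
d_i(\gamma,h\gamma)\leq B\ \text{ otherwise}.
\]

This is clear for the empty product. Write $h=h_1h'$ and $j=i_1$, and assume the claim for $h'$. Since the product is reduced, $j$ is not initial for $h'$. Hence $d_j(h_1\gamma,h\gamma)=d_j(\gamma,h'\gamma)\leq B$, and so $d_j(\gamma,h\gamma)\geq2B$.

If $A_i$ is disjoint from $A_j$, then $h\gamma$ and $h'\gamma$ have the same projection to $\CC(\wt A_i)$. Moreover, $i$ is initial for $h$ exactly when it is initial for $h'$.

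If $A_i$ overlaps $A_j$, then $i$ is not initial for $h$, and $d_j(\partial A_i,h\gamma)\geq2B-B\geq B_0$. By Behrstock's inequality, $h\gamma$ cuts $\wt A_i$ and $d_i(\gamma,h\gamma)\leq d_i(\gamma,\partial A_j)+B_0\leq B$. This proves the claim.

A nonempty reduced product has an initial index, so no nontrivial element of $\cN$ fixes $\gamma$. Thus $\cN$ meets the infinite group $\langle t_\gamma\rangle$ trivially.
\end{proof}

\begin{theorem}\label{tpair}
Let $S$ be $N_g$ or $\Sigma_g$ with $g\geq1113$. From a word $w\in\F$ one can compute an element $F_w\in\Mod(S)$ such that $\rho F_w$ is an involution and the following hold.
\begin{enumerate}
\item If $w=1$ in $Q$, then $\langle T,F_w\rangle=\Mod(S)$.
\item If $w\neq1$ in $Q$, then $\langle T,\rho,F_w\rangle$ has infinite index in $\Mod(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The choice of $z$.} We apply Lemma~\ref{lkey} in $\Gamma(A)$, with $P\leq\cT_A$ as in Section~\ref{S3}. Let
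\[
E_0=\langle\rho\rangle,\qquad E_1=\langle t_{a_1},t_{a_2}\rangle,
\]
and let $E_2,\dots,E_7$ be the cyclic groups generated by the remaining twists in (T2), repeating one if necessary. If $S=\Sigma_g$, put $E_8=1$. If $S=N_g$, let $u$ be the crosscap transposition that exchanges $C_{-1}$ and $C_1$ inside a $\rho$-invariant one-holed Klein bottle in $A$, passing to the north of $C_0$. The reflection reverses the direction of the exchange, so $\rho u\rho=u^{-1}$. Put $E_8=\langle\rho u\rangle$, a group of order two.

We need an $f\in\cT_A$, pseudo-Anosov on $\wt A$, such that no element of $\cS$ maps into $E(f)$. The groups $P,E_1,\dots,E_7$ are admissible, so only $\rho$ and $\rho u$ require attention. Start with any pseudo-Anosov $f_0\in\cT_A$, for instance the square of a pseudo-Anosov class supported in $A$. Let $c\subset A$ be a nonseparating two-sided curve that is moved by these two elements. We can take $c=a_1$ for $N_g$, and a curve in $C_{-1}$ for $\Sigma_g$. As $n\to\infty$, both invariant laminations of $t_c^nf_0t_c^{-n}$ converge projectively to the preimage of $c$. For large $n$, neither $\rho$ nor $\rho u$ preserves this pair of laminations. By (C3), $f=t_c^nf_0t_c^{-n}$ is as required.

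Let $K$ be given by Lemma~\ref{lblocks}. By Lemma~\ref{lhyp}, choose a power $z$ of $f$ such that every alternating word moves $o$ by at least $K+2d(o,\rho o)$.

\smallskip
\emph{The element $F_w$.} Let $h_0,\dots,h_{22}\in\cT_A\cap H_w$ be the $15$ generators of $z^{-1}L_wz$, the two generators of $zE_1z^{-1}$, and the six generators of the groups $z^jE_jz^{-j}$ for $2\leq j\leq7$. Order them so that
\[
h_0=zt_{a_1}z^{-1},\qquad h_{22}=zt_{a_2}z^{-1}.
\]
Put $h_*=1$ if $S=\Sigma_g$, and $h_*=\rho\, z^8(\rho u)z^{-8}$ if $S=N_g$. In the second case $h_*=(\rho z^8\rho)uz^{-8}$, so $h_*$ is supported in $A$ and is not in $\cT$. In both cases $h_*\in H_w$ and $\rho h_*\rho=h_*^{-1}$.

For $x$ supported in $A$ and $i\in\Z$, write $x^{(i)}=T^{ri}xT^{-ri}$, and say that this element has \emph{position} $i$. Since $g\geq159r$, elements in positions $i$ and $j$ have disjoint supports if $0<|i-j|\leq158$. Define
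\[
F'=\prod_{j=0}^{22}h_j^{(23+j)},\qquad F_w=F'\,h_*\,(\rho F'^{-1}\rho).
\]
Thus $F_w$ has the factor $h_j$ in position $23+j$, the factor $h_*$ in position $0$, and the factor $\rho h_j^{-1}\rho$ in position $-23-j$. Its set of positions is
\[
J=\{-45,\dots,-23\}\cup\{0\}\cup\{23,\dots,45\}.
\]
We have $\rho F_w\rho=F_w^{-1}$. Also $F_w\neq\rho$, since $F_w$ is the identity on $C_r$ while $\rho$ takes $C_r$ to $C_{-r}$. Hence $\rho F_w$ is an involution.

\smallskip
\emph{Proof of (1).} Suppose that $w=1$ in $Q$, and let $G=\langle T,F_w\rangle$. By Lemma~\ref{lkey}(1), the group $\langle h_0,\dots,h_{22}\rangle$ contains $z$, and therefore contains $E_1,\dots,E_7$. So it equals $\cT_A$. The elements $\rho h_j^{-1}\rho$ generate $\cT_A$ as well.

We have $J\cap(J+22)=\{-23,45\}$. Consequently
\[
[T^{22r}F_wT^{-22r},F_w]=y^{(45)}\,y'^{(-23)},\qquad y=[h_0,h_{22}],
\]
for some $y'\in\cT_A$. Conjugating by a power of $T$, we get $y^{(0)}y'^{(-68)}\in G$.

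For $0\leq j\leq22$, the conjugate of $F_w$ by $T^{(23+j)r}$ has all its positions between $-22$ and $90$, and its factor in position $0$ is $\rho h_j^{-1}\rho$. Conjugation by this element of $G$ therefore acts on position $0$ as conjugation by $\rho h_j^{-1}\rho$, and acts trivially on position $-68$. This has two consequences. First, $G\cap\cT_A$ is normal in $\cT_A$. Second,
\[
(xyx^{-1})^{(0)}\,y'^{(-68)}\in G\qquad\text{for all } x\in\cT_A,
\]
so that $[x,y]\in G\cap\cT_A$ for all $x\in\cT_A$.

Hence $y=z[t_{a_1},t_{a_2}]z^{-1}$ is central in $\cT_A/(G\cap\cT_A)$. Since $z\in\cT_A$, Lemma~\ref{lnormal} gives $\cT_A\leq G$, and then $\cT\leq G$ by (T1). This completes the orientable case. In the nonorientable case $F_w\in h_*\cT$ is not in the index two subgroup $\cT$, so again $G=\Mod(S)$.

\smallskip
\emph{Proof of (2).} Suppose that $w\neq1$ in $Q$. Let $H$ be the group of those elements of $H_w$ that are supported in $A$. It is normalized by $\rho$, it does not contain $\rho$, and it contains $h_*$ and all the $h_j$. By Lemma~\ref{lkey}(2) and the choice of $z$, every nontrivial element of $H$ moves $o$ by at least $K$. So the group $\cN$ of Lemma~\ref{lblocks} has infinite index. It contains $F_w$ and is normalized by the finite group $\langle T,\rho\rangle$. Hence $\langle T,\rho,F_w\rangle$ lies in $\cN\langle T,\rho\rangle$, which also has infinite index.
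\end{proof}

Since $\langle\rho,\rho T,\rho F_w\rangle=\langle T,\rho,F_w\rangle$, both parts of Theorem A follow.

\begin{proof}[Proof of Corollary D]
The group $\Mod(S)$ is finitely presented~\cite{fm,ps}, so its finite quotients can be enumerated. Hence the set of words $w$ for which $\langle T,F_w\rangle$ fails to map onto some finite quotient is recursively enumerable. It is contained in the set of words that are nontrivial in $Q$, which is not recursively enumerable. Any word in the difference of the two sets proves (1).

The word problem of $\Mod(S)$ is solvable. A computable bound as in (2) would therefore decide by a finite search whether $T$ and $F$ generate, contrary to Theorem A.
\end{proof}

\section{Generating sets for $\SL(n,\Z)$}\label{S5}

Here projective space takes the place of the curve graph. We embed $P$ by a tensor product rather than by a direct sum. This keeps all its nontrivial elements projectively close to a fixed finite set of matrices.

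\begin{theorem}\label{tsl}
Let $n\geq4$. From a word $w\in\F$ one can compute a finite subset of $\SL(n,\Z)$ which generates $\SL(n,\Z)$ if $w=1$ in $Q$, and generates a thin subgroup otherwise.
\end{theorem}

\begin{proof}
The group $\SL(n,\Z)$ is generated by the copies of $\SL(2,\Z)$ on pairs of consecutive coordinates, and each copy is generated by two torsion elements. Let $E_1,\dots,E_d$ be the resulting finite cyclic groups, and let $E_0=1$. Let $e_{ij}$ be the $2\times2$ matrix units. Let $\cE$ be the finite set consisting of the nontrivial elements of $E_1,\dots,E_d$ and the $n\times n$ matrices
\[
(e_{ij}\otimes e_{kl})\oplus0,\qquad(e_{ij}\otimes I_2)\oplus0,\qquad(I_2\otimes e_{kl})\oplus0 .
\]
No element of $\cE$ is a scalar matrix.

\smallskip
\emph{The choice of $z$.} Let $f$ be a conjugate in $\SL(n,\Z)$ of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\oplus I_{n-2}$, and let $\lambda>1$ be its largest eigenvalue. As $m\to\infty$, the maps $\lambda^{-m}f^{\pm m}$ converge to $x\mapsto\varphi_\pm(x)v_\pm$, for vectors $v_\pm$ and linear forms $\varphi_\pm$ with $\varphi_\pm(v_\pm)=1$ and $\varphi_\pm(v_\mp)=0$. We can choose the conjugate so that
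\begin{equation}\label{etrans}
\varphi_\varepsilon(Xv_{\varepsilon'})\neq0\qquad\text{for all } X\in\cE \text{ and all signs } \varepsilon,\varepsilon'.
\end{equation}
Indeed, each of these conditions is Zariski open in the conjugating matrix. Since $X$ is not scalar, some $v$ is linearly independent of $Xv$. There are then forms $\varphi$ with $\varphi(Xv)\neq0$ and with $\varphi(v)$ zero or nonzero, as we please. The group $\SL(n,\mathbb R)$ is transitive on incident pairs of a line and a hyperplane, and also on nonincident pairs. So each condition holds on a nonempty open set. As $\SL(n,\Z)$ is Zariski dense in the irreducible variety $\SL_n$, they can all be met at once.

On real projective space put
\[
\theta(x)=\min\{|\varphi_+(x)|,|\varphi_-(x)|\}/\|x\|.
\]
Then $\theta(v_\pm)=0$, and $\theta(Xv_\pm)>0$ for $X\in\cE$ by \eqref{etrans}. By continuity, there are $\kappa,\eta>0$ and a neighbourhood $U$ of the two points $v_\pm$ such that $\theta<\kappa$ on $U$, and
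\begin{equation}\label{emove}
\theta(Yx)\geq2\kappa\quad\text{if $x\in U$ and a multiple of $Y$ is within $\eta$ of $\cE$.}
\end{equation}
Let $V=\{\theta\geq\kappa\}$. Choose a power $z$ of $f$ such that $z^j(V)\subset U$ for all $j\neq0$.

\smallskip
\emph{The embedding of $P$.} For an integer $\nu\geq3$, put $\alpha=I_2+\nu e_{12}$ and $\beta=I_2+\nu e_{21}$. Let $x$ be a nonempty reduced word in $\alpha$ and $\beta$. By induction on the number of syllables, if $x$ begins with a power of $\alpha$, then its first row is at least $\nu-1$ times as long as its second row. If it begins with a power of $\beta$, the same holds with the rows exchanged. In particular $\langle\alpha,\beta\rangle$ is free, it contains no scalar other than $I_2$, and $\|x\|\geq\nu-1$. By transposition, one column of $x$ dominates the other by the same factor. So $x/\|x\|$ is within $O(1/\nu)$ of some $\pm e_{ij}$, uniformly in $x$.

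Identify $\F$ with $\langle\alpha,\beta\rangle$, and embed $P$ in $\SL(n,\Z)$ by
\[
(x,y)\mapsto(x\otimes y)\oplus I_{n-4}.
\]
If $\nu$ is large, every nontrivial element of $P$ has a multiple within $\eta$ of $\cE$. Then \eqref{emove} applies to every element of the set $\cS$ of Lemma~\ref{lkey}.

\smallskip
\emph{The index of $H_w$.} If $w=1$ in $Q$, then $H_w=\SL(n,\Z)$ by Lemma~\ref{lkey}(1). Otherwise every nontrivial element $Z$ of $H_w$ is an alternating word. By \eqref{emove} and the choice of $z$, it maps $V$ into $U$. For $q\in P$, the product $qZ$ therefore maps $V$ into $\{\theta<\kappa\}$ if $q=1$, and into $\{\theta\geq2\kappa\}$ if $q\neq1$. Since $V$ contains a point with $\theta=\kappa$, we get $qZ\neq1$. Hence $H_w\cap P=1$, and $H_w$ has infinite index.

\smallskip
\emph{Zariski density.} The group $\F$ is Zariski dense in $\SL_2$. The kernel of $\F\to Q$ is an infinite normal subgroup of $\F$, so it is Zariski dense too. Thus the Zariski closure of $M$ contains $1\times\F$, and in particular contains $p$. It follows that the closure of $L_w$ contains $z$. The closure of $H_w$ then contains $z$ and every $E_j$, so it is all of $\SL_n$.
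\end{proof}

Theorem C follows. We do not know whether it holds for $n=3$.

\end{document}
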